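\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\CL}{\operatorname{CL}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Conjugator length in abelian--by--cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the conjugator length function of every finitely generated
abelian--by--cyclic group. For the groups $\ZZ^d\rtimes_A\ZZ$ this answers a
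question of Bridson, Riley and Sale. In that case the function is the sum of an
integer power, read off from the Jordan blocks of $A$ at roots of unity, and a
term given by the continued fractions of the arguments of the other eigenvalues
of modulus one. We deduce that conjugator length in an abelian--by--cyclic group
is polynomially bounded, that it is either linear or at least quadratic, and that
no non--integer power occurs. Finally we give two quasi--isometric groups of the
form $\ZZ^4\rtimes\ZZ$ with different conjugator length functions.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $G$ be a group with a finite generating set, and write $|g|$ for the word
length of $g\in G$. The \emph{conjugator length function} $\CL_G(n)$ is the least
$N$ such that any two conjugate elements $g,g'$ with $|g|+|g'|\le n$ are conjugate
by an element of length at most $N$. We write $f_1\preceq f_2$ if there is a
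constant $C$ with $f_1(n)\le Cf_2(Cn+C)+Cn+C$ for all $n\ge 1$, and
$f_1\simeq f_2$ if also $f_2\preceq f_1$. Up to $\simeq$, the function $\CL_G$ does
not depend on the generating set.

Conjugator length plays the same role for the conjugacy problem as the Dehn
function does for the word problem; see \cite{BRS26} for a survey. Finitely
presented groups exhibit a wide range of behavior. For example, Gillis and Wagner
\cite{GW26} realize $n^\ga$ for every real $\ga\ge2$ that is computable in double
exponential time. Much less is known for solvable groups. Nilpotent groups satisfy
a polynomial upper bound \cite{MMNV22}, and Sale proved linear bounds for
lamplighter groups \cite{Sa16b} and for ascending HNN extensions of $\ZZ^d$ by
diagonalizable expanding matrices \cite{Sa16a}. For the groups
$G_A=\ZZ^d\rtimes_A\ZZ$ with $A\in\GL(d,\ZZ)$, there are the following two results,
due to Sale and to Bridson and Riley respectively.

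\begin{theorem}{\cite{Sa16a,BR26}}\label{thm:known}
If $A$ is diagonalizable over $\RR$ with positive eigenvalues, then
$\CL_{G_A}(n)\simeq n$. If $A$ is a single unipotent Jordan block, then
$\CL_{G_A}(n)\simeq n^d$.
\end{theorem}

In \cite[Open problem~4.12]{BRS26}, Bridson, Riley and Sale ask which functions
arise as conjugator length functions of metabelian groups, of polycyclic groups,
and of groups of the form $\ZZ^d\rtimes\ZZ$. In this paper we answer the last of
these questions. We do so for the larger class of finitely generated
\emph{abelian--by--cyclic} groups, that is, groups $G$ having an abelian normal
subgroup $H$ with $G/H\cong\ZZ$. These need not be torsion--free or finitely
presented. We make no claim about general metabelian or polycyclic groups.

The statement requires some notation. Such a group splits as $G=H\rtimes\ZZ$, where
$H$ is a finitely generated $\ZZ[t^{\pm1}]$--module, and we have
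\begin{equation}\label{eq:dec}
H\otimes\CC\;\cong\;\CC[t^{\pm1}]^\rho\oplus
\bigoplus_{i=1}^{\ell}\CC[t^{\pm1}]/(t-\la_i)^{k_i}
\end{equation}
with $\la_i\ne0$ and $k_i\ge1$. For $G=G_A$ we have $\rho=0$, and the pairs
$(\la_i,k_i)$ describe the Jordan blocks of $A$. Let $r$ be the largest $k_i$ for
which $\la_i$ is a root of unity, with $r=0$ if there is none, and set
$$\kappa=\begin{cases}\max(r,1)&\text{if }\rho=0,\\
\max(r,2)&\text{if }\rho>0.\end{cases}$$
Let $S$ be the set of those $\la_i$ which have modulus one and are not roots of
unity, and define
$$\psi_S(n)=\max\left\{\frac1{|1-\la^m|}\;\middle|\;\la\in S,\ 1\le m\le n\right\},$$
with $\psi_S=0$ if $S$ is empty.

\begin{theorem}\label{mainthm}
If $G=H\rtimes\ZZ$ is a finitely generated abelian--by--cyclic group, then
$$\CL_G(n)\;\simeq\; n^\kappa+n\,\psi_S(n).$$
\end{theorem}

Note that the $\ZZ$--torsion of $H$ and the eigenvalues off the unit circle do not
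enter the formula, and neither do the sizes of the Jordan blocks at points of $S$.
Theorem \ref{thm:known} consists of two cases in which $S$ is empty. The complete
list of functions is as follows.

\begin{corollary}\label{cor:list}
Up to $\simeq$, the conjugator length functions of finitely generated
abelian--by--cyclic groups are exactly the functions $n^\kappa+n\psi_S(n)$, where
$\kappa$ is a positive integer and $S$ is the set of zeros of modulus one of a
polynomial $f\in\ZZ[t]$ that vanishes at no root of unity. Those of the groups
$\ZZ^d\rtimes\ZZ$ are obtained by requiring in addition that $f$ is monic and
$f(0)=\pm1$.
\end{corollary}

For a single number $\la=e^{2\pi i\theta}$, the quantity $\psi_{\{\la\}}(n)$ agrees
up to a bounded factor with the least denominator greater than $n$ of a continued
fraction convergent of $\theta$. Together with Baker's theorem on linear forms in
logarithms, this leads to the next result.

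\begin{corollary}\label{cor:growth}
Suppose $G$ is a finitely generated abelian--by--cyclic group.
\begin{enumerate}
\item[(i)] The function $\CL_G$ is bounded above by a polynomial.
\item[(ii)] If $\kappa=1$ and $S=\varnothing$, then $\CL_G(n)\simeq n$. In all other
cases $n^2\preceq\CL_G(n)$.
\item[(iii)] If $\CL_G(n)\simeq n^\ga$ for a real number $\ga\ge1$, then $\ga$ is an
integer. More precisely, $\ga=\kappa$ if $S=\varnothing$, and $\ga=\max(\kappa,2)$
otherwise.
\end{enumerate}
\end{corollary}

Thus $G_A$ has linear conjugator length if and only if every eigenvalue of $A$ of
modulus one is a root of unity whose Jordan blocks all have size one. Any further
simplification of the term $\psi_S$ is a question of number theory. In Proposition
\ref{prop:salem} we exhibit a group $\ZZ^4\rtimes\ZZ$ whose conjugator length is
quadratic precisely when $\frac1{2\pi}\arccos\frac{1-\sqrt{13}}4$ has bounded
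partial quotients. We do not know whether this number has that property. In either
case, the group is quasi--isometric to another group $\ZZ^4\rtimes\ZZ$ whose
conjugator length is linear. (For general finitely presented groups, the failure
of quasi--isometry invariance goes back to Collins and Miller \cite{CM77}.)

\bigskip

As in \cite{BMV10,Sa16a}, conjugacy in $G$ reduces to the two equations
$(1-t^m)w=z$ and $t^ju=v$ in $H$. For the first, we show that every solution is
represented by Laurent polynomials of linearly bounded degree. This allows us to
solve the equation over $\CC$, one Jordan block at a time, and then to round the
coefficients at a linear cost. Rounding was used in a similar way by Davis and
Olshanskii \cite{DO11} to study subgroup distortion in $\ZZ\wr\ZZ$. Our treatment
of the second equation follows, apart from the torsion case, the approach of Kannan
and Lipton \cite{KL86} to the orbit problem. The lower bound $n^r$ is an adaptation
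of the one in \cite{BR26}. The small divisors $1-\la^m$ are familiar from the study
of periodic points of toral automorphisms \cite{Li82}, and Diophantine
approximation also enters the recent work of Der\'e and Vandermeersch \cite{DV26}
on conjugator length in nilpotent groups.

\section{Length in abelian--by--cyclic groups}

\subsection{Preliminaries}

For a subring $R\subset\CC$ we write $\La_R=R[t^{\pm1}]$, and $\La=\La_\ZZ$. Given a
vector $W=\sum_iW_it^i\in\La_\CC^a$, let $\|W\|$ be the sum of the absolute values
of all its coefficients. Its \emph{radius} is $\rad W=\max\{|i|: W_i\ne0\}$, with
$\rad 0=0$, and we put
$$\sigma(W)=\|W\|+\rad W.$$
For $f\in\La_\CC$ we have $\|fW\|\le\|f\|\,\|W\|$ and $\rad(fW)\le\rad f+\rad W$.
Since highest exponents add under multiplication, and so do lowest exponents, we
also have
\begin{equation}\label{eq:div}
\rad W\le\rad(fW)+\rad f\qquad\text{if } f\ne0.
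\end{equation}

Suppose $M$ is a $\La_R$--module with a chosen surjection $\La_R^a\to M$. A
\emph{lift} of $x\in M$ is a preimage in $\La_R^a$, and the \emph{size} $|x|_R$ is
the infimum of $\sigma(W)$ over all lifts $W$ of $x$. Size is subadditive, and
\begin{equation}\label{eq:mult}
|fx|_R\le(\|f\|+1)\,|x|_R+\rad f\qquad\text{for } f\in\La_R.
\end{equation}
A homomorphism $\varphi$ between two such modules lifts to a matrix over $\La_R$.
Hence there is a constant $C$, depending on $\varphi$, with
\begin{equation}\label{eq:hom}
|\varphi(x)|_R\le C|x|_R+C\qquad\text{for all } x.
\end{equation}

\subsection{Word length and conjugation}\label{sec:word}

From now on $G=H\rtimes\ZZ$ is finitely generated, with multiplication
$(x,m)(y,j)=(x+t^my,m+j)$. Conjugation is given by
\begin{equation}\label{eq:conj}
(w,j)(u,m)(w,j)^{-1}=\bigl(t^ju+(1-t^m)w,\;m\bigr).
\end{equation}
The first coordinates of a generating set of $G$ generate $H$ over the Noetherian
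ring $\La$, so we can fix a presentation
$$\La^b\xrightarrow{\;P\;}\La^a\xrightarrow{\;\pi\;}H\to0.$$
It also presents $H_R=H\otimes R$ over $\La_R$. We use the same letter for an
element $x\in H$ and its image in $H_\CC$, so that $|x|_\CC\le|x|_\ZZ$. This image
vanishes if and only if $x$ is $\ZZ$--torsion.

Choose a number field $F\subset\CC$ containing all the $\la_i$. Since $\La_F$ is a
principal ideal domain, we may assume that \eqref{eq:dec} comes from a
decomposition of $H_F$ of the same form. By a \emph{summand} we mean one of the
$\rho+\ell$ cyclic summands of this fixed decomposition. We write $X\lesssim Y$ if
$X\le CY$ for a constant $C$ depending only on $H$ and on choices that are made once
and for all.

We generate $G$ by $(0,1)$ and the elements $(\pi(\epsilon_l),0)$, where
$\epsilon_1,\dots,\epsilon_a$ is the standard basis of $\La^a$.

\begin{lemma}\label{lem:length}
For $g=(x,m)\in G$ we have
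$$\max(|x|_\ZZ,|m|)\le|g|\le4|x|_\ZZ+|m|.$$
\end{lemma}

\begin{proof}
A word representing $g$ determines a lift $W$ of $x$. Each letter
$(\pi(\epsilon_l),0)^{\pm1}$ contributes $\pm t^i\epsilon_l$, where $i$ is the
exponent sum of the letters $(0,1)^{\pm1}$ preceding it. Then $\|W\|$ is at most the
number of letters of the first kind, while $\rad W$ and $|m|$ are at most the number
of letters of the second kind. This gives the first inequality.

Conversely, let $W$ be any lift of $x$. Let the exponent sum run from $0$ to
$-\rad W$, then to $\rad W$, and then to $m$, and insert $\|W\|$ letters of the first
kind at the appropriate places. This gives a word for $g$ of length at most
$\|W\|+4\rad W+|m|$.
\end{proof}

For $m\ge1$ let $K_m$ be the kernel of $1-t^m$ on $H$, and let $K=\bigcup_mK_m$ be
the submodule of \emph{periodic} elements. As $K$ is finitely generated over $\La$,
we can fix $p\ge1$ with $K=K_p$. It follows that $K$ is a finitely generated abelian
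group. Also $K_m=K_{\gcd(m,p)}$, so only finitely many different subgroups $K_m$
occur. Since $\CC$ is flat over $\ZZ$, the kernel of $1-t^m$ on $H_\CC$ is spanned
by $K_m$. In particular, $t^p$ fixes every periodic element of $H_\CC$, and every
root of unity among the $\la_i$ satisfies $\la_i^p=1$.

\subsection{Passing from complex to integer coefficients}

In general $|x|_\ZZ$ is not bounded in terms of $|x|_\CC$. The next proposition shows
that the only additional information needed is a bound on the radius of some
integral lift.

\begin{proposition}\label{prop:round}
Let $N\ge1$ and $x\in H$. If $|x|_\CC\le N$ and $x$ has a lift $W\in\La^a$ with
$\rad W\le N$, then $|x|_\ZZ\lesssim N$.
\end{proposition}

\begin{proof}
Choose a lift $W'\in\La_\CC^a$ of $x$ with $\sigma(W')\le2N$, so that
$W-W'\in P\La_\CC^b$. Both $W$ and $P$ have real coefficients. Taking real parts of
coefficients, we may therefore assume that $W'$ is real and
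$W-W'\in P\La_\RR^b$.

We claim that $W-W'=PY$ for some $Y\in\La_\RR^b$ with $\rad Y\lesssim N$. Fix a Smith
normal form $P=P_1P_0P_2$ over $\La_\RR$, where $P_1,P_2$ are invertible and $P_0$ is
a rectangular diagonal matrix. Then $P_1^{-1}(W-W')=P_0Y_1$ for a vector $Y_1$, and
we may take $Y_1$ to vanish in the positions of the zero columns of $P_0$. By
\eqref{eq:div} we have $\rad Y_1\lesssim N$, and $Y=P_2^{-1}Y_1$ is as claimed.

Let $Y_0\in\La^b$ be obtained from $Y$ by replacing each coefficient with its integer
part. Then $\rad(Y-Y_0)\le\rad Y$ and $\|Y-Y_0\|\le b(2\rad Y+1)$. The vector
$$W-PY_0=W'+P(Y-Y_0)$$
is an integral lift of $x$, as the left side shows. The right side shows that
$\sigma(W-PY_0)\lesssim N$.
\end{proof}

For the elements of interest to us, the bound on the radius is automatic.

\begin{lemma}\label{lem:radius}
Let $1\le m\le n$ and $w\in H$. If $|(1-t^m)w|_\ZZ\le n$, then $w$ has a lift
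$W\in\La^a$ with $\rad W\lesssim n$.
\end{lemma}

\begin{proof}
Choose a lift $Z$ of $(1-t^m)w$ with $\rad Z\le n$, and any lift $W_0$ of $w$. Then
$(1-t^m)W_0=Z+PY$ for some $Y\in\La^b$. Write $Y=(1-t^m)Y_1+Y_2$, where
$Y_1,Y_2\in\La^b$ and all exponents in $Y_2$ lie between $0$ and $m-1$. The lift
$W=W_0-PY_1$ satisfies $(1-t^m)W=Z+PY_2$, and the lemma follows from \eqref{eq:div}.
\end{proof}

\section{Conjugators in abelian--by--cyclic groups}

\subsection{The equation $(1-t^m)w=z$}

We first construct economical inverses modulo $(t-\la)^k$. Fix $\la\ne0$ and
$k\ge1$. For $f\in\La_\CC$ with $f(\la)\ne0$, set
$$f^\sharp=\frac1{f(\la)}\sum_{i=0}^{k-1}\Bigl(1-\frac f{f(\la)}\Bigr)^i.$$
Then $ff^\sharp=1-(1-f/f(\la))^k\equiv1$ modulo $(t-\la)^k$, and
\begin{equation}\label{eq:sharp}
\|f^\sharp\|\le\frac k{|f(\la)|}\Bigl(1+\frac{\|f\|}{|f(\la)|}\Bigr)^{k-1},
\qquad \rad f^\sharp\le(k-1)\rad f.
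\end{equation}
For $f=1-t^m$ and $\la^m$ close to $1$, this bound has order $|1-\la^m|^{-k}$. The
following lemma lowers the exponent from $k$ to $1$ by allowing a larger radius.

\begin{lemma}\label{lem:inverse}
There is a constant $C$, depending only on $\la$ and $k$, with the following
property. If $m\ge1$ and $\delta=|1-\la^m|\ne0$, then there exists $E\in\La_\CC$ such
that $(1-t^m)E\equiv1$ modulo $(t-\la)^k$ and
\begin{enumerate}
\item[(i)] $\|E\|\le C$ and $\rad E\le Cm$, if $|\la|\ne1$,
\item[(ii)] $\|E\|\le C/\delta$ and $\rad E\le Cm/\delta$, if $|\la|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) we have $\delta\ge\bigl|1-|\la|\bigr|$, so \eqref{eq:sharp} shows that we
can take $E=(1-t^m)^\sharp$.

In case (ii) write $\la^m=e^{\pm i\phi}$ with $0<\phi\le\pi$, so that
$\delta\le\phi$. The integer $j=\lfloor\pi/\phi\rfloor$ satisfies
$1\le j\le\pi/\delta$ and $\pi/2\le j\phi\le\pi$. Hence $|1-\la^{mj}|\ge1$. Put
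$$E=\bigl(1+t^m+\dots+t^{m(j-1)}\bigr)\,(1-t^{mj})^\sharp.$$
Then $(1-t^m)E=(1-t^{mj})(1-t^{mj})^\sharp\equiv1$, and \eqref{eq:sharp} gives
$\|E\|\le3^{k-1}kj$ and $\rad E\le kmj$.
\end{proof}

\begin{proposition}\label{prop:twisted}
Let $1\le m\le n$, and suppose that $z\in(1-t^m)H$ satisfies $|z|_\ZZ\le n$. Then
there exists $w\in H$ with $(1-t^m)w=z$ and
$$|w|_\ZZ\lesssim n^\kappa+n\psi_S(m).$$
\end{proposition}

\begin{proof}
Set $N=n^\kappa+n\psi_S(m)$. We first find a solution $w_1\in H_\CC$ with
$|w_1|_\CC\lesssim N$. By \eqref{eq:hom}, applied to the projections and inclusions,
it is enough to do so in each summand $M$ of $H_\CC$. The component of $z$ in $M$
lies in $(1-t^m)M$ and has a lift $Z\in\La_\CC$ with $\sigma(Z)\lesssim n$. In each
of three cases we give a lift $W$ of a solution with $\sigma(W)\lesssim N$.

First suppose that $M=\La_\CC$, so that $\kappa\ge2$. Then $Z=(1-t^m)W$ for some $W$,
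and $\rad W\lesssim n$ by \eqref{eq:div}. Each coefficient
$W_i=\sum_{l\ge0}Z_{i-lm}$ is bounded by $\|Z\|$. Therefore
$\sigma(W)\lesssim n^2\le N$.

Next suppose that $M=\La_\CC/(t-\la)^k$ with $\la^m\ne1$. We take $W=EZ$, with $E$ as
in Lemma \ref{lem:inverse}. If $|\la|\ne1$, then $\sigma(W)\lesssim n$. If $|\la|=1$,
then $\sigma(W)\lesssim n/|1-\la^m|$. This is at most $n\psi_S(m)$ if $\la\in S$. It
is $\lesssim n$ if $\la$ is a root of unity, because then $\la^m$ takes only finitely
many values.

Finally suppose that $M=\La_\CC/(t-\la)^k$ with $\la^m=1$. If $k=1$, then
$(1-t^m)M=0$ and we take $W=0$. If $k\ge2$, then $\kappa\ge2$. We have $Z(\la)=0$, so
$Z=(t-\la)Z'$ for some $Z'\in\La_\CC$. Since $|\la|=1$, each coefficient of $Z'$ is
bounded by $\|Z\|$, and so $\sigma(Z')\lesssim n^2$. We also have
$$1-t^m=(t-\la)f,\qquad\text{where } f=-\sum_{i=0}^{m-1}\la^{m-1-i}t^i.$$
Here $\|f\|=|f(\la)|=m$, so \eqref{eq:sharp} gives $\|f^\sharp\|\lesssim1$ and
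$\rad f^\sharp\lesssim m$. Thus $W=f^\sharp Z'$ satisfies $(1-t^m)W\equiv Z$ modulo
$(t-\la)^k$, and $\sigma(W)\lesssim n^2\le N$.

We now replace $w_1$ by a solution in $H$. Its real part is again a solution and its
size is no larger, so we may assume that $w_1\in H_\RR$. Fix a finite generating set
for each of the finitely many abelian groups $K_m$, and let $y_1,\dots,y_s$ be the
one for the given $m$. Let $w_0\in H$ be any solution. Then $w_1-w_0$ is killed by
$1-t^m$, so $w_1-w_0=\sum_ic_iy_i$, and we may take the $c_i$ to be real. The element
$$w=w_0+\sum_i\lfloor c_i\rfloor y_i\in H$$
satisfies $(1-t^m)w=z$ and $|w-w_1|_\CC\lesssim1$. Hence $|w|_\CC\lesssim N$. By Lemma
\ref{lem:radius} it has an integral lift of radius $\lesssim n\le N$, and Proposition
\ref{prop:round} gives $|w|_\ZZ\lesssim N$.
\end{proof}

\subsection{The equation $t^ju=v$}

We use the absolute logarithmic height $h$ of algebraic numbers, for which we refer
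to \cite[\S1.5]{BG06}. It satisfies $h(\al\be)\le h(\al)+h(\be)$ and
$h(\al^j)=|j|h(\al)$ for nonzero $\al,\be$ and $j\in\ZZ$. By Kronecker's theorem,
$h(\al)>0$ if $\al$ is nonzero and not a root of unity.

\begin{proposition}\label{prop:orbit}
Let $n\ge1$, and suppose that $u,v\in H$ lie in the same $t$--orbit and satisfy
$|u|_\ZZ,|v|_\ZZ\le n$. Then $v=t^ju$ for some $j$ with
$|j|\lesssim n^{\max(r,1)}$.
\end{proposition}

\begin{proof}
If $u$ is periodic, we can take $0\le j<p$. So assume that it is not, and let $j$ be
the unique integer with $v=t^ju$. By symmetry we may assume that $j\ge0$. We
distinguish two cases according to the element $u'=(t^p-1)u$.

\smallskip
\emph{Case 1: $u'$ is $\ZZ$--torsion.} Say $lu'=0$ with $l\ge1$. If $u'$ were
periodic, then it would be fixed by $t^p$, and we would have $(t^{pl}-1)u=lu'=0$,
contrary to our assumption. Replacing $u$ and $v$ by $u'$ and $(t^p-1)v$, and $n$ by
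a constant multiple, we may therefore assume that $u$ and $v$ are themselves
$\ZZ$--torsion and not periodic.

Choose lifts $U,V\in\La^a$ of radius at most $n$, and write $t^jU-V=PY$ with
$Y\in\La^b$. Let $c$ bound the radii of the entries of $P$. Let $H_0\subset H$ be the
image of the set of vectors of radius at most $c$; this is a finitely generated
abelian group. Given an integer $i$ with $n\le i\le j-n$, write $Y=Y^-+Y^+$, where
$Y^-$ collects the terms with exponent at most $i$. Then
$$V+PY^-=t^jU-PY^+.$$
All exponents on the left are at most $i+c$, and all exponents on the right are at
least $i-c$. This vector is a lift of $v$, so $t^{-i}v\in H_0$. The elements
$t^{-i}v$ are distinct and have finite order. Hence $j-2n+1$ is at most the order of
the torsion subgroup of $H_0$, and $j\lesssim n$.

\smallskip
\emph{Case 2: $u'$ is not $\ZZ$--torsion.} There is a summand $M$ of $H_F$ in which
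the component of $u$ is not fixed by $t^p$. By Section \ref{sec:word}, this component
is not periodic. The composition $\La^a\to H\to M$ lifts to a $\La$--linear map
$\Phi:\La^a\to\La_F$. After rescaling the generator of $M$, we may assume that the
values of $\Phi$ have algebraic integer coefficients. Choose lifts $U,V$ with
$\sigma(U),\sigma(V)\le n$, and put $f_u=\Phi(U)$ and $f_v=\Phi(V)$. For every
embedding $\tau:F\to\CC$, applied to coefficients, we have
\begin{equation}\label{eq:tau}
\sigma(\tau f_u)\lesssim n\qquad\text{and}\qquad\sigma(\tau f_v)\lesssim n.
\end{equation}
If $M$ is free, then $f_v=t^jf_u\ne0$, and so $j\le\rad f_u+\rad f_v\lesssim n$.

Now let $M=\La_F/(t-\la)^k$, and let $\nu<k$ be the order of vanishing of $f_u$ at
$\la$. With $D=t\frac d{dt}$, set $\al_l=(D^lf_u)(\la)$ and $\be_l=(D^lf_v)(\la)$.
Then $\al_l=0$ for $l<\nu$, and $\al_\nu\ne0$. We have $f_v\equiv t^jf_u$ modulo
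$(t-\la)^k$ and $D^l(t^jf_u)=t^j(D+j)^lf_u$. It follows that
\begin{align}
\be_\nu&=\la^j\al_\nu,\label{eq:lead}\\
\be_{\nu+1}&=\la^j\bigl(\al_{\nu+1}+(\nu+1)j\al_\nu\bigr)
\qquad\text{if }\nu\le k-2.\label{eq:next}
\end{align}

Suppose that $\la$ is not a root of unity. Writing $f_u=\sum_ic_it^i$, we have
$\al_\nu=\sum_ic_ii^\nu\la^i$. For each place $\mathfrak p$ of $F$, with absolute
value extending the usual real or $p$--adic one, this gives
$$|\al_\nu|_{\mathfrak p}\le C_{\mathfrak p}\,
\max\bigl(|\la|_{\mathfrak p},|\la|_{\mathfrak p}^{-1}\bigr)^{\rad f_u}.$$
Here $C_{\mathfrak p}=1$ at the finite places, and by \eqref{eq:tau} we can take
$1\le C_{\mathfrak p}\lesssim n^k$ at the infinite ones. Summing over the places, we
obtain $h(\al_\nu)\lesssim n$, and in the same way $h(\be_\nu)\lesssim n$. By
\eqref{eq:lead} we have $jh(\la)\le h(\al_\nu)+h(\be_\nu)$, so $j\lesssim n$.

Suppose instead that $\la$ is a root of unity. Then $\nu\le k-2$, since otherwise the
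component of $u$ would be killed by $t-\la$ and so would be periodic. As $\al_\nu$ is
a nonzero algebraic integer, there is an embedding $\tau$ with
$|\tau\al_\nu|\ge1$. Equations \eqref{eq:next} and \eqref{eq:tau} now give
$$j\le|\tau\al_{\nu+1}|+|\tau\be_{\nu+1}|\lesssim n^{\nu+2}\le n^k\le n^r.$$
This completes the proof.
\end{proof}

\subsection{Proofs of Theorem \ref{mainthm} and Corollary \ref{cor:list}}

The two preceding propositions will give the upper bound. The lower bound comes from
three families of conjugate pairs, one for each kind of summand that contributes to
the formula.

\begin{lemma}\label{lem:low1}
If $r\ge2$, then $n^r\preceq\CL_G(n)$.
\end{lemma}

\begin{proof}
Put $T=t^p$. The generator of a summand $\La_\CC/(t-\la)^r$ with $\la^p=1$ is killed
by $(T-1)^r$ but not by $(T-1)^{r-1}$. By flatness, the kernel of $(T-1)^r$ on
$H_\CC$ is spanned by its kernel on $H$. So we can fix $x\in H$ such that
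$(T-1)^rx=0$ and $y=(T-1)^{r-1}x$ has infinite order. The element $u=(T-1)^{r-2}x$
satisfies $T^lu=u+ly$ for all $l$, and in particular it is not periodic. Since $T$
fixes $y$, we have $(T^n-1)^{r-1}x=n^{r-1}y$. Therefore
$$v=T^{n^r}u=u+n(T^n-1)^{r-1}x$$
satisfies $|v|_\ZZ\lesssim n$ by \eqref{eq:mult}. By \eqref{eq:conj}, every element
conjugating $(u,0)$ to $(v,0)$ has second coordinate $pn^r$. The claim follows from
Lemma \ref{lem:length}.
\end{proof}

In the next two lemmas we use the following observation. Suppose that
$\eta:H_\CC\to\CC$ is a fixed linear map with $\eta(tx)=\la\eta(x)$ for all $x$,
where $|\la|=1$. Evaluating $\eta$ on a lift, term by term, gives
\begin{equation}\label{eq:eta}
|\eta(x)|\lesssim|x|_\ZZ\qquad\text{for } x\in H.
\end{equation}

\begin{lemma}\label{lem:low2}
If $\rho>0$, then $n^2\preceq\CL_G(n)$.
\end{lemma}

\begin{proof}
Let $\varphi:H_\CC\to\La_\CC$ be the projection onto a free summand, and let $\eta$
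be $\varphi$ followed by evaluation at $1$. Fix $x\in H$ with $\eta(x)\ne0$, and put
$$w=n(1+t+\dots+t^{n-1})x,\qquad z=(1-t)w=n(1-t^n)x.$$
The elements $(0,1)$ and $(z,1)$ are conjugate and have length $\lesssim n$. If
$(w',j)$ conjugates the first to the second, then $(1-t)w'=z$, and so
$\varphi(w')=\varphi(w)$. Thus $\eta(w')=n^2\eta(x)$, and \eqref{eq:eta} and Lemma
\ref{lem:length} give $n^2\lesssim|(w',j)|$.
\end{proof}

\begin{lemma}\label{lem:low3}
We have $n\psi_S(n)\preceq\CL_G(n)$.
\end{lemma}

\begin{proof}
Let $\la\in S$, and let $M=\La_\CC/(t-\la)^k$ be a corresponding summand, with
generator $x$. Let $\eta$ be the projection onto $M$ followed by evaluation at $\la$,
so that $\eta(x)=1$. Complex conjugation on $H_\CC$ commutes with $t$. Hence
$\overline M$ is killed by $(t-\bar\la)^k$, and since $\bar\la\ne\la$, the map $\eta$
vanishes on $\overline M$. As $M$ is finite dimensional, we can fix
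$x_1,\dots,x_s\in H$ whose real span contains $y+\bar y$ for every $y\in M$.

Given $1\le m\le n$, let $y\in M$ be the solution of $(1-t^m)y=nx$. Write
$y+\bar y=\sum_ic_ix_i$ with $c_i\in\RR$, and define elements of $H$ by
$$w=\sum_i\lfloor c_i\rfloor x_i,\qquad z=(1-t^m)w.$$
In $H_\CC$ we have $w=y+\bar y+\varepsilon$, where $|\varepsilon|_\CC\lesssim1$ and
$|\eta(\varepsilon)|\lesssim1$. Consequently $z=n(x+\bar x)+(1-t^m)\varepsilon$ in
$H_\CC$, and $|z|_\CC\lesssim n$. Moreover $w$ has an integral lift of bounded
radius, so $z$ has one of radius $\lesssim n$. By Proposition \ref{prop:round} we
obtain $|z|_\ZZ\lesssim n$.

The elements $(0,m)$ and $(z,m)$ are therefore conjugate and have length
$\lesssim n$. If $(w',j)$ conjugates the first to the second, then $(1-t^m)w'=z$.
Since $\la^m\ne1$, it follows that
$$\eta(w')=\eta(w)=\frac n{1-\la^m}+\eta(\varepsilon).$$
By \eqref{eq:eta} and Lemma \ref{lem:length}, we have
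$n/|1-\la^m|\lesssim|(w',j)|+1$. The constants do not depend on $m$ or $n$, so the
lemma follows on taking the maximum over $m$ and $\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The relation $n\preceq\CL_G(n)$ holds by the definition of $\preceq$. Together with
Lemmas \ref{lem:low1}, \ref{lem:low2} and \ref{lem:low3}, this gives
$n^\kappa+n\psi_S(n)\preceq\CL_G(n)$.

For the upper bound, let $g=(u,m)$ and $g'=(v,m)$ be conjugate elements of length at
most $n$. Passing to inverses does not change the set of conjugators, so we may
assume that $m\ge0$. By Lemma \ref{lem:length}, each of $m$, $|u|_\ZZ$ and $|v|_\ZZ$
is at most $n$. If $m=0$, then \eqref{eq:conj} and Proposition \ref{prop:orbit}
provide a conjugator $(0,j)$ of length $\lesssim n^\kappa$.

If $m\ge1$, choose $(w_0,j)$ conjugating $g$ to $g'$. Multiplying it on the right by a
power of $g$, we can arrange that $0\le j<m$. By \eqref{eq:conj} and \eqref{eq:mult},
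the element $z=v-t^ju$ lies in $(1-t^m)H$ and satisfies $|z|_\ZZ\le4n$. Proposition
\ref{prop:twisted} gives $w\in H$ with $(1-t^m)w=z$ and
$|w|_\ZZ\lesssim n^\kappa+n\psi_S(m)$. Then $(w,j)$ conjugates $g$ to $g'$, and by
Lemma \ref{lem:length} its length is $\lesssim n^\kappa+n\psi_S(n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
The polynomial $\prod_i(t-\la_i)^{k_i}$ has rational coefficients. Removing its
cyclotomic factors and clearing denominators, we obtain a polynomial $f$ as in the
statement whose set of zeros of modulus one is $S$. For $G=G_A$ we start from the
characteristic polynomial of $A$, so $f$ can be taken monic with $f(0)=\pm1$.

Conversely, given $\kappa$ and $f$, apply Theorem \ref{mainthm} to
$H=\La/(t-1)^\kappa\oplus\La/(f)$. If $f$ is monic and $f(0)=\pm1$, then $H$ is a free
abelian group of finite rank.
\end{proof}

\subsection{Growth results}

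It remains to describe $\psi_S$. Write $\la\in S$ as $e^{2\pi i\theta}$, where
$\theta$ is irrational, and let $q_0\le q_1<q_2<\cdots$ be the denominators of the
continued fraction convergents of $\theta$. We denote by $Q_\la(n)$ the least of
these which is greater than $n$.

\begin{lemma}\label{lem:cf}
For $n\ge1$ we have
$$\frac1{2\pi}\,Q_\la(n)\le\psi_{\{\la\}}(n)\le\frac12\,Q_\la(n).$$
\end{lemma}

\begin{proof}
Suppose $q_k\le n<q_{k+1}$. The minimum of $\dist(m\theta,\ZZ)$ over $1\le m\le n$ is
attained at $m=q_k$, and it lies between $1/(2q_{k+1})$ and $1/q_{k+1}$ (see
\cite[Chapter~I]{Ca57}). The lemma follows because
$4\dist(m\theta,\ZZ)\le|1-\la^m|\le2\pi\dist(m\theta,\ZZ)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
We use the following case of Baker's theorem \cite[Theorem~3.1]{Ba75}. Given
logarithms $L_1,L_2$ of nonzero algebraic numbers, there is a constant $C$ such that
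$|b_1L_1+b_2L_2|>B^{-C}$ whenever $B\ge2$, the $b_i$ are integers of absolute value at
most $B$, and $b_1L_1+b_2L_2\ne0$. Taking $L_1=2\pi i\theta$ and $L_2=2\pi i$, we see
that $1/\dist(m\theta,\ZZ)$ is bounded by a polynomial in $m$. Hence $\psi_S$ is
polynomially bounded, and (i) follows from Theorem \ref{mainthm}.

If $S\ne\varnothing$, then $\psi_S(n)>n/2\pi$ by Lemma \ref{lem:cf}. This proves (ii).

Part (iii) is clear if $S=\varnothing$. If $S\ne\varnothing$, then
$\ga\ge\max(\kappa,2)$ by what we just saw, and we suppose for a contradiction that
the inequality is strict. Put $\be=\ga-1>1$ and $Q(n)=\max_{\la\in S}Q_\la(n)$. The
function $Q$ is non--decreasing, so by Theorem \ref{mainthm} and Lemma \ref{lem:cf}
there are $c_1,c_2>0$ with
$$c_1n^\be\le Q(n)\le c_2n^\be\qquad\text{for all large } n.$$
Choose an integer $L\ge2$ with $c_1L^\be>c_2$. Then take $n$ so large that these
bounds hold from $n$ on and $c_1n^\be>L^{|S|}n$. The values of $Q$ at the $|S|+1$
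points $n_i=L^in$, for $0\le i\le|S|$, are strictly increasing. At two of these
points, say $n_i<n_{i'}$, the maximum defining $Q$ is attained by the same $\la$. But
$Q_\la(n_i)\ge c_1n^\be>n_{i'}$, and so $Q_\la(n_{i'})=Q_\la(n_i)$ by the definition
of $Q_\la$. This contradicts $Q(n_i)<Q(n_{i'})$.
\end{proof}

We end with the example announced in the introduction. Let $A$ be the companion
matrix of $t^4-t^3-t^2-t+1$, and let $B$ be the direct sum of
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and the $2\times2$
identity matrix. Put $\theta=\frac1{2\pi}\arccos\frac{1-\sqrt{13}}4$ and
$\la=e^{2\pi i\theta}$.

\begin{proposition}\label{prop:salem}
The groups $G_A$ and $G_B$ are quasi--isometric, while
$$\CL_{G_B}(n)\simeq n\qquad\text{and}\qquad
n^2\preceq\CL_{G_A}(n)\simeq nQ_\la(n).$$
If $\theta$ has bounded partial quotients, then $\CL_{G_A}(n)\simeq n^2$. Otherwise
$\CL_{G_A}$ is not equivalent to any power of $n$.
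\end{proposition}

\begin{proof}
The eigenvalues of $A$ are the solutions of $t+t^{-1}=(1\pm\sqrt{13})/2$. They are
$\mu^{\pm1}$ and $\la^{\pm1}$, where $\mu>1$ is real. The number $\la$ is not a root
of unity, since $\la+\la^{-1}$ has a Galois conjugate greater than $2$. So
$\kappa=1$ and $S=\{\la,\bar\la\}$ for $G_A$, whereas $\kappa=1$ and $S=\varnothing$
for $G_B$. The displayed formulas follow from Theorem \ref{mainthm} and Lemma
\ref{lem:cf}. The ratio $Q_\la(n)/n$ is bounded if and only if the ratios
$q_{k+1}/q_k$ are bounded, that is, if and only if $\theta$ has bounded partial
quotients. By Corollary \ref{cor:growth}, no power other than $n^2$ is possible.

For each of the two matrices we can identify $\RR^4$ with $\RR\oplus\RR\oplus\CC$ so
that the matrix acts by $(x,y,z)\mapsto(\mu'x,y/\mu',\la'z)$, with $\mu'>1$ and
$|\la'|=1$. Give $\RR^4\times\RR$ the Riemannian metric
$$e^{-2s}dx^2+e^{2s}dy^2+|dz|^2+ds^2.$$
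Let $\ZZ^4$ act by translations of $\RR^4$. Let the generator of $\ZZ$ act by the
matrix on $\RR^4$ and by $s\mapsto s+\log\mu'$ on $\RR$. This defines proper cocompact
isometric actions of $G_A$ and $G_B$ on the same space, so the two groups are
quasi--isometric by the \v{S}varc--Milnor lemma.
\end{proof}

\begin{thebibliography}{MMNV22}

\bibitem[Ba75]{Ba75} A. Baker, \emph{Transcendental number theory},
Cambridge University Press, 1975.

\bibitem[BMV10]{BMV10} O. Bogopolski, A. Martino and E. Ventura,
\emph{Orbit decidability and the conjugacy problem for some extensions of groups},
Trans. Amer. Math. Soc. \textbf{362} (2010), 2003--2036.

\bibitem[BG06]{BG06} E. Bombieri and W. Gubler,
\emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[BR26]{BR26} M. R. Bridson and T. R. Riley,
\emph{The lengths of conjugators in the model filiform groups},
Math. Z. \textbf{312} (2026), article 97.

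\bibitem[BRS26]{BRS26} M. R. Bridson, T. R. Riley and A. W. Sale,
\emph{Conjugator length in finitely presented groups},
preprint (2026), arXiv:2607.20401.

\bibitem[Ca57]{Ca57} J. W. S. Cassels,
\emph{An introduction to Diophantine approximation},
Cambridge University Press, 1957.

\bibitem[CM77]{CM77} D. J. Collins and C. F. Miller III,
\emph{The conjugacy problem and subgroups of finite index},
Proc. London Math. Soc. (3) \textbf{34} (1977), 535--556.

\bibitem[DO11]{DO11} T. C. Davis and A. Yu. Olshanskii,
\emph{Subgroup distortion in wreath products of cyclic groups},
J. Pure Appl. Algebra \textbf{215} (2011), 2987--3004.

\bibitem[DV26]{DV26} J. Der\'e and K. Vandermeersch,
\emph{Conjugator length in nilpotent groups}, preprint (2026), arXiv:2609.14190.

\bibitem[GW26]{GW26} C. Gillis and F. Wagner,
\emph{Conjugator length in finitely presented groups},
preprint (2026), arXiv:2601.08053.

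\bibitem[KL86]{KL86} R. Kannan and R. J. Lipton,
\emph{Polynomial-time algorithm for the orbit problem},
J. ACM \textbf{33} (1986), 808--821.

\bibitem[Li82]{Li82} D. A. Lind,
\emph{Dynamical properties of quasihyperbolic toral automorphisms},
Ergodic Theory Dynam. Systems \textbf{2} (1982), 49--68.

\bibitem[MMNV22]{MMNV22} J. Macdonald, A. Myasnikov, A. Nikolaev and S. Vassileva,
\emph{Logspace and compressed-word computations in nilpotent groups},
Trans. Amer. Math. Soc. \textbf{375} (2022), 5425--5459.

\bibitem[Sa16a]{Sa16a} A. W. Sale, \emph{Conjugacy length in group extensions},
Comm. Algebra \textbf{44} (2016), 873--897.

\bibitem[Sa16b]{Sa16b} A. W. Sale,
\emph{Geometry of the conjugacy problem in lamplighter groups},
in: Algebra and computer science, Contemp. Math. \textbf{677},
Amer. Math. Soc., 2016, 171--183.

\end{thebibliography}

\end{document}
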